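\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,latexsym,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{rem}{\medskip\noindent{\bf Remark.}}{\par}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hbox{}\hfill $\Box$\par\medskip}
\newenvironment{fam}{\begin{list}{}{\leftmargin=3.4em\labelwidth=2.9em\itemsep=1pt}}{\end{list}}
\newcommand{\cnt}[1]{\hspace*{\fill}\mbox{$[#1]$}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
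\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Solvable Lie algebras of dimensions 5 and 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the solvable Lie algebras of dimension $5$ over every field, and those of dimension $6$ over every field of characteristic not $2$. The fields need not be perfect, and we determine exactly when two algebras in the lists are isomorphic. We deduce formulas for the number of these algebras over a finite field.
\end{abstract}

The solvable Lie algebras of dimension at most $4$ were determined over perfect fields by Patera and Zassenhaus \cite{pz}, and over all fields by de Graaf \cite{dg}, who counted them over finite fields and named dimension $5$ as the next problem. Over the real and complex numbers dimensions $5$ and $6$ have a long history (\cite{mub}, \cite{tur}, \cite{st}, \cite{sw}, and recently \cite{nad}). The nilpotent algebras are known up to dimension $6$ over every field (\cite{dg6}, \cite{cgs}), and the non-solvable ones over finite fields are treated in \cite{str}. For solvable algebras in general we know of no classification beyond dimension $4$ over finite or arbitrary fields; recent work such as \cite{lee} still rests on the list of \cite{dg}. We prove the following.

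\begin{thm}\label{main}
Let $F$ be a field of characteristic $p\ge0$.
\begin{enumerate}
\item[(a)] Every solvable Lie algebra of dimension $5$ over $F$ belongs to exactly one of the families {\rm (5.1)--(5.16)} and {\rm (W1)--(W5)} below.
\item[(b)] If $p\neq2$, every solvable Lie algebra of dimension $6$ over $F$ belongs to exactly one of the families {\rm (6.1)--(6.34)}, {\rm (W2)--(W4)} and {\rm (W6)}.
\end{enumerate}
The only isomorphisms within a family are those stated with it. Put $g_m=\gcd(m,q-1)$, and let $\chi_\ell$ be $1$ if $\ell\mid q$ and $0$ otherwise. The number $s_n(q)$ of solvable Lie algebras of dimension $n$ over $\F_q$ satisfies
\begin{align*}
s_5(q)&=q^3+4q^2+13q+30+2g_2+2g_3+g_4+\chi_3,\\
s_6(q)&=2q^4+5q^3+22q^2+59q+145+(q+5)g_3+4g_4+g_5+(2q+4)\chi_3\quad(q\text{ odd}).
\end{align*}
\end{thm}

For example $s_5(2)=85$, $s_5(3)=141$ and $s_6(3)=844$. We do not settle dimension $6$ in characteristic $2$.

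In \cite{dg} an algebra is built from an ideal of codimension $1$, and repetitions are removed with Gr\"obner bases. We build it from the last term of its lower central series. This ideal is preserved by all isomorphisms, so no repetitions arise and no computer is needed. The tools, collected in Section \ref{sec1}, are classical extension theory and linear algebra. For real algebras whose derived algebra has codimension $1$ the same reduction is used in \cite{duong}. Section \ref{sec2} treats the algebras for which our ideal is not nilpotent. Dimensions $5$ and $6$ are completed in Sections \ref{sec3} and \ref{sec4}.

\section{General lemmas}\label{sec1}

We write $L'=[L,L]$, $Z(L)$ for the centre, $\Out(L)$ for derivations modulo inner ones, and $V^\vee$ for the dual space. Matrices act on columns, $E_{ij}$ is a matrix unit, and $C(f)$ is a companion matrix. We put
$$C_a=C(T^2-a),\qquad K_a=F[T]/(T^2-a),\qquad \cN_a=\{s^2-at^2\mid s,t\in F\}\setminus\{0\}.$$
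We fix representatives $\Sigma$ of $F^*$ modulo squares. By $\cP_m$ we denote the set of invertible $m\times m$ matrices up to similarity and scalar multiples, that is, of their lists of invariant factors up to $T\mapsto\alpha T$.

When the parameters of a family are given \emph{up to} certain substitutions, two members are isomorphic if and only if a sequence of these substitutions connects them. Otherwise different parameters give non-isomorphic algebras. In substitutions $\alpha$ runs through $F^*$ and $\gamma$ through $F$. Algebras and modules used as parameters are taken up to isomorphism. The number in square brackets after a family is its size over $\F_q$; the less obvious ones are derived at the end of each section.

Let $\fa_n$ be the Abelian Lie algebra of dimension $n$, and let $\fb$ be given by $[x,e]=e$. The non-Abelian nilpotent algebras of dimension at most $5$ are the following (\cite{dg6}, \cite{cgs}); we put $N_1=\fa_5$. The last column divides a basis of $N/N'$ into blocks.
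$$\begin{array}{lll}
\fh & [e_1,e_2]=e_3 & e_1,e_2\\
\fh\oplus\fa_1 && e_1,e_2\,|\,e_4\\
\fn & [e_1,e_2]=e_3,\ [e_1,e_3]=e_4 & e_1\,|\,e_2\\
N_2 & \fh\oplus\fa_2 & e_1,e_2\,|\,e_4,e_5\\
N_3 & \fn\oplus\fa_1 & e_1\,|\,e_2\,|\,e_5\\
N_4 & [e_1,e_2]=[e_3,e_4]=e_5 & e_1,e_2,e_3,e_4\\
N_5 & [e_1,e_2]=e_3,\ [e_1,e_3]=[e_2,e_4]=e_5 & e_1\,|\,e_2\,|\,e_4\\
N_6 & [e_1,e_2]=e_3,\ [e_1,e_3]=e_4,\ [e_1,e_4]=[e_2,e_3]=e_5 & e_1\,|\,e_2\\
N_7 & [e_1,e_2]=e_3,\ [e_1,e_3]=e_4,\ [e_1,e_4]=e_5 & e_1\,|\,e_2\\
N_8 & [e_1,e_2]=e_4,\ [e_1,e_3]=e_5 & e_1\,|\,e_2,e_3\\
N_9 & [e_1,e_2]=e_3,\ [e_1,e_3]=e_4,\ [e_2,e_3]=e_5 & e_1,e_2
\end{array}$$

\begin{lem}\label{flag}
The automorphisms of $N$ induce on $N/N'$ exactly the invertible block lower triangular matrices, with three exceptions. For $N_4$ they induce $\mathrm{GSp}_4(F)$. For $N_5$ and $N_6$ the diagonal has to be $(\alpha,\beta,\alpha^2)$ and $(\alpha,\alpha^2)$. The same holds for derivations, with $\mathfrak{gsp}_4$, $(a,b,2a)$ and $(a,2a)$.
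\end{lem}

\begin{pf}
The flags are cut out by the centre, the second centre and the centralisers of the terms of the lower central series; for $N_8$ use $[e_2,e_3]=0$. The exceptions come from the two expressions for $e_5$. Conversely, the corresponding substitutions of the generators preserve the relations, provided that in $N_5$ we accompany $e_1\mapsto e_1+te_2$ by $e_4\mapsto e_4-te_3$. Derivations are handled in the same way.
\end{pf}

From now on $L$ is solvable, $R$ is its \emph{residual} (the last term of the lower central series), $Q=L/R$, and $r=\dim R$. The action of $L$ on $R$ gives a homomorphism $\psi:Q\to\Out(R)$.

A finite-dimensional module $V$ over a nilpotent Lie algebra $Q$ is called \emph{full} if $QV=V$. By Fitting's decomposition this means that no composition factor is trivial. We use two known results. First, $H^i(Q,V)=0$ for all $i$ if $V$ is full (Dixmier \cite{dix}, Barnes \cite{bar}). Second, the extensions of $Q$ by $R$ with a given $\psi$, if there are any, form a principal homogeneous space under $H^2(Q,Z(R))$ (\cite{hoch}).

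\begin{lem}\label{ext}
\begin{enumerate}
\item[(a)] An extension of a nilpotent algebra $Q$ by $R$ has residual $R$ if and only if $R/R'$ is full.
\item[(b)] If $\dim Q=1$ or $Z(R)$ is full, then the orbit of $\psi$ under $\Aut(Q)\times\Aut(R)$ is a complete invariant of $L$.
\item[(c)] Let $\dim Q=2$, $R\ne0$ and $\ker\psi\ne0$. Then $L=Fx+Fy+R$ with $[y,R]=0$, and $L$ determines $L_0=Fx+R$ up to isomorphism. If $\ad x$ is bijective on $Z(R)$, then $L\cong L_0\oplus\fa_1$. If its cokernel has dimension $1$, there is exactly one further algebra $L_0^+$, in which $[x,y]$ spans this cokernel.
\end{enumerate}
\end{lem}

\begin{pf}
Both conditions in (a) say that $[L,R]=R$. In (b) we have $H^2(Q,Z(R))=0$, and isomorphisms respect $R$. In (c), $L_0$ is determined by the line $\psi(Q)$. We have $[x,y]\in Z(R)$, and $y$ may be scaled and changed by elements of $Z(R)$. Finally $Z(L)\subset R$ holds for $L_0^+$ but not for $L_0\oplus\fa_1$.
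\end{pf}

Unless a further product is mentioned, our algebras are the semidirect products $Q\ltimes R$. We write $\fh=V\oplus Fe_3$ with $[v,w]=\det(v,w)e_3$. A matrix $X\in\gl(V)$ acts on $\fh$ as $\diag(X,\Tr X)$, and this identifies $\gl(V)$ with $\Out(\fh)$. So an extension of any Lie algebra $Q$ by $\fh$ is given by a representation $\rho:Q\to\gl(V)$ and a $2$-cocycle $\theta$ with values in the module $Fe_3$, whose character is $\Tr\rho$.

\begin{lem}\label{heis}
Two such extensions are isomorphic by a map preserving $\fh$ if and only if they are connected by the following operations:
\begin{enumerate}
\item[(i)] applying an automorphism of $Q$, or adding a coboundary to $\theta$;
\item[(ii)] replacing $(\rho,\theta)$ by $(g\rho g^{-1},\det(g)\theta)$, where $g\in\GL(V)$;
\item[(iii)] adding $\theta_v(x,y)=\det(\rho(x)v,\rho(y)v)$ to $\theta$, where $v\in V$.
\end{enumerate}
If $p\ne2$, then $\theta_v$ is a coboundary.
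\end{lem}

\begin{pf}
$\Aut(\fh)$ is generated by $\GL(V)$ and the maps $1+\ad v$. The latter replace the lift of $x\in Q$ by $x-\rho(x)v$, and computing the products of the new lifts gives (iii). The coboundary of $x\mapsto\det(v,\rho(x)v)$ is $2\theta_v$.
\end{pf}

\begin{lem}\label{hw}
Let $R=\fh\oplus W$ with $W$ Abelian. Up to $\Aut(R)$, a homomorphism $Q\to\Out(R)$ amounts to $Q$-module structures on $V$ and $W$ together with classes
$$u\in H^1(Q,\Hom(V,W)),\qquad c\in H^1(Q,\Hom(W,Fe_3)),$$
up to $\GL(V)\times\GL(W)$.
\end{lem}

\begin{pf}
Derivations and automorphisms are block triangular with respect to $V$, $W$, $Fe_3$, with arbitrary blocks below the diagonal. The blocks $V\to Fe_3$ are the inner derivations. The other two blocks of a homomorphism are $1$-cocycles, and unipotent automorphisms add arbitrary coboundaries to them.
\end{pf}

Suppose here that $Q=Fx$, with $x$ acting as $X$ on $V$ and as $B$ on $W$. Then $u\in\mathrm{Ext}^1_{F[T]}(V,W)$, which is $\Hom(\ker(X-\mu),W)$ if $B$ is a scalar $\mu$. Likewise $c$ is a linear form on $\ker(B-\Tr X)$. Note that the centraliser of a $2\times2$ matrix induces the whole general linear group on each eigenspace.

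\begin{lem}\label{central}
Let $\fk\subset\Out(R)$ be the image of the linear maps $v:R\to Z(R)\cap R'$ with $v(R')=0$. Then $1+v$ is an automorphism which conjugates every derivation $D$ to $D+[v,D]$. In particular $D$ may be changed by any element of $[D,\fk]$.
\end{lem}

\begin{pf}
Such a $v$ is a derivation with central image, and $v^2=vDv=0$.
\end{pf}

For $m=3,4$ put $B=F[T]/(T^m)$ and $\delta=T\,d/dT$. Then $Fe\ltimes B$, with $e$ acting as $T$, is $\fn$ or $N_7$.

\begin{lem}\label{fil}
Assume $p\ne2$ if $m=4$. Up to automorphisms, scalars and inner derivations, the derivations of $Fe\ltimes B$ that are non-zero modulo $B$ are
$$D_{b,\ep,d}:\quad e\mapsto e+\ep\cdot1_B,\qquad v\mapsto\delta v+(b+dT^{m-1})v\quad(v\in B).$$
Here $\ep=0$ or $\ep=b=1$. If $p\neq m-1$ then $d=0$. If $p=m-1$ then $d\in F$, up to $d\mapsto\alpha^pd+\gamma^p$.
\end{lem}

\begin{pf}
After scaling, $De=e+s$ with $s\in B$. Then $[D,T]=T$ on $B$, so $D|_B=\delta+f$ with $f\in B$. Inner derivations change $s$ by $TB$ and $f$ by $FT$. Put $b=f(0)$. The automorphism group is generated by three kinds of maps. The maps $e\mapsto e+t$, $t\in B$, fix $f$ and change $s(0)$ by arbitrary multiples of $b-1$. The second kind substitutes $\alpha T$ for $T$. Multiplication by a unit $w=w_0\prod_k(1-\gamma_kT^k)$ multiplies $s(0)$ by $w_0$ and adds
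$$-\delta(w)/w=\sum_{k,j\ge1}k\gamma_k^jT^{kj}$$
to $f$. So the coefficient of $T^k$ in $f$ can be removed if $k\ne0$ in $F$. If $p=m-1$, the coefficient of $T^p$ changes by $\gamma_1^p$. Here $\gamma_1$ is arbitrary, because $FT$ is inner.
\end{pf}

A \emph{quadratic} or \emph{cubic algebra} is a commutative associative unital algebra of dimension $2$ or $3$, viewed as a matrix algebra through its regular representation. For $p\ne2$ the quadratic algebras are the $K_a$ with $a\in\Sigma\cup\{0\}$. For $p=2$ they are $F[T]/(T^2+T+a)$ up to $a\mapsto a+\gamma^2+\gamma$, and $K_a$ up to $a\mapsto\alpha^2a+\gamma^2$. A cubic algebra is a product of fields, $F\times F[t]/(t^2)$, $F[t]/(t^3)$, or $\Omega=F[s,t]/(s,t)^2$. Let $\Omega^t$ be the transpose of $\Omega$.

\begin{lem}\label{comm}
\begin{enumerate}
\item[(a)] For $m=2,3$, a commutative unital subalgebra $K\subset M_m(F)$ has dimension at most $m$. If equality holds, it is conjugate to a quadratic or cubic algebra or to $\Omega^t$, and all its automorphisms are induced by $\GL_m(F)$.
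\item[(b)] If $p\ne2$, nilpotent Lie subalgebras of $\gl_2$ are commutative. If $p=2$, the only subalgebra isomorphic to $\fh$ is $\mathfrak{sl}_2$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Let $K$ be local with maximal ideal $\fm$, acting faithfully on $M$, where $\dim M\le3$. If $M$ is cyclic, it is the regular module. Otherwise $K/\fm=F$, $\dim\fm M\le1$ and $\fm\subset\Hom(M/\fm M,\fm M)$, so $\dim K<\dim M$ or $K=\Omega^t$. Apply this to the local factors. Automorphisms of $K$ act on $K$ and on $K^\vee$.

(b) A non-commutative nilpotent subalgebra has a central element $[X,Y]\ne0$. This is a scalar, since non-scalar matrices have commutative centralisers. Taking the traces of $[X,Y]$, $X[X,Y]$ and $Y[X,Y]$ gives $p=2$ and $\Tr X=\Tr Y=0$.
\end{pf}

\section{Residuals that are not nilpotent}\label{sec2}

\begin{lem}\label{weyl}
Let $X,D$ be endomorphisms of $V\ne0$ with $X$ invertible and $[D,X]=X$. Then $p>0$ and $p\mid\dim V$. Suppose that $\dim V=p$. Then $X$ is cyclic, and $a=X^p$ and $c=D^p-D$ are scalars which determine the pair up to conjugacy. The values that occur are
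\begin{equation}\label{ac}
a\in F^*,\qquad c=\sum_{i=0}^{p-1}f_i^pa^i-f_0\quad(f_i\in F).
\end{equation}
The pair $(\alpha X,D+\gamma X)$ has the invariants $(\alpha^pa,c+\gamma^pa)$.
\end{lem}

\begin{pf}
The trace of $X^{-1}[D,X]=1$ is zero. This applies to all submodules over $\bar F$, so if $\dim V=p$ then $V$ is absolutely irreducible. Hence $X^p$ and $D^p-D$, which commute with $X$ and $D$, are scalars. The associative algebra defined by these three relations is spanned by the $p^2$ monomials $X^iD^j$ with $i,j<p$, so it equals $\mathrm{End}(V)$. This gives uniqueness, and shows that $V=F[T]/(T^p-a)$ with $X=T$. Then $D=\delta+f$, where $\delta=T\,d/dT$ and $f=\sum f_iT^i$. The rest follows from Jacobson's formula $(\delta+f)^p=\delta^p+f^p+\delta^{p-1}(f)$.
\end{pf}

Let $V_{a,c}$ be the $\fb$-module on which $x,e$ act as $D,X$. In (W1)--(W4) the pair $(a,c)$ satisfies (\ref{ac}) and is taken up to $(a,c)\mapsto(\alpha^pa,c+\gamma^pa)$.

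\begin{prop}\label{wild}
Let $\dim L\le5$, or let $\dim L=6$ and $p\ne2$. If $R$ is not nilpotent, then $p\in\{2,3\}$ and $L$ is one of the following. The first has dimension $p+2$, the others $p+3$.
\begin{fam}
\item[\rm(W1)] $\fb\ltimes V_{a,c}$. \cnt{1}
\item[\rm(W2)] $(\fb\ltimes V_{a,c})\oplus\fa_1$. \cnt{1}
\item[\rm(W3)] $(\fb\oplus Fy)\ltimes V_{a,c}$, with $y$ acting as $1$, also up to $c\mapsto c+\gamma^p-\gamma$. \cnt{1}
\item[\rm(W4)] $\langle x,e,f\rangle\ltimes V_{a,c}$, with $[x,e]=e+\ep f$, $[x,f]=\mu f$ and $f$ acting as $0$. Here $\mu\ne0$, and $\ep=0$ or $\ep=\mu=1$. \cnt{q}
\item[\rm(W5)] ($p=2$) The extension of $\fb$ by $\fh$ with $\rho(e)=C_a$, $\rho(x)=\diag(b,b+1)$ and $[x,e]=e+ke_3$. Here $a\in\Sigma$, and $(b,k)\in F^2$ is taken up to $k\mapsto k+bs^2+a(b+1)t^2$ and $(b,k)\mapsto(b+at^2/n,\,nk)$, where $s,t\in F$ and $n=s^2+at^2\ne0$ in the second substitution. \cnt{1}
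\item[\rm(W6)] ($p=3$) The algebras $L(\kappa,\zeta,b)$ defined in the proof, where $\kappa\in\Sigma$, $\zeta\in K_\kappa^*$, $b\in F$. They are taken up to $(\zeta,b)\mapsto(\bar\zeta,-b)$, up to $\zeta\mapsto\zeta w^2/\bar w$ for $w\in K_\kappa^*$, and up to $b\mapsto b+\beta$ whenever $\beta\in F$ and $\beta^3-\kappa\beta=\Tr(w^3\zeta^2\bar\zeta)$ for some $w\in K_\kappa$. \cnt{2}
\end{fam}
\end{prop}

\begin{pf}
Let $S\ne0$ be the residual of $R$, and put $V=S/S'$, $H=L/S$ and $A=R/S$. Then $V$ is a full $A$-module. As $A\subset H'$, the $H$-module $V$ has no composition factor of dimension $1$ over $\bar F$. Lie's theorem holds in characteristic $0$ and for modules of dimension less than $p$. So $p>0$ and all these factors have dimension at least $p$. The residual of $H$ is $A\ne0$, so $\dim H\ge2$.

Hence $p\in\{2,3\}$ and $\dim L\le p+3$. It follows that $V$ is absolutely irreducible, $\dim H\le3$, and $A$ is Abelian. If $\dim H=3$ then $S=V$ has dimension $p$. If $\dim H=2$ then $H=\fb$, $\dim V=p$ by Lemma \ref{weyl}, and $\dim S'\le1$.

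Suppose that $\dim S'=1$. Then $S\subset L'$ centralises $S'$, and the product defines a non-zero alternating form on $V$ whose radical is a submodule. So $p=2$ and $S=\fh$. The automorphisms of $\fb$ are $(x,e)\mapsto(x+\gamma e,\alpha e)$, so Lemma \ref{weyl} brings $\rho$ to the form in (W5). We apply Lemma \ref{heis}, with $k=\theta(x,e)$. As $\Tr\rho(x)=1$ and $\Tr\rho(e)=0$, all coboundaries vanish. For $v=(s,t)$ we have $\theta_v(x,e)=bs^2+a(b+1)t^2$. Since $a\in\Sigma$, only $\alpha=1$ is allowed, and $g$ is multiplication by a unit $w=s+tT$ of $K_a$. It has determinant $n$ and adds $\delta(w)/w=(at^2+stT)/n$ to $\rho(x)$. The multiple of $T$ is absorbed by $\gamma$. This gives (W5).

Now let $S=V$. From $H^*(A,V)=0$ and the Hochschild--Serre spectral sequence we get $L=H\ltimes V$. So we have to classify the modules $V$ up to $\Aut(H)$. For $H=\fb$ we get (W1). If $\dim H=3$ and $\dim A=1$, then $H=\fb\oplus Fy$ and $y$ acts as a scalar, which we make $0$ or $1$. As $x$ may be replaced by $x+\gamma y$, this gives (W2) and (W3). There remains $H=Fx\ltimes A$, with $\dim A=2$ and $\ad x$ invertible on $A$. If $A$ has a kernel $Ff$ on $V$, we scale $x$ so that it acts as $1$ on $A/Ff$, and get (W4).

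Finally let $A$ act faithfully, and let $x$ act as $D$. Then $1\notin A$, because $\partial=\ad D$ is invertible on $A$. By Lemma \ref{comm}, $p=3$ and $K=F\oplus A$ is an algebra, with derivation $\partial$. Over $\bar F$ take $u\in A$ with $u\neq0$ and $\partial u=\mu u$. Its kernel is a submodule, so $u$ is invertible. By Lemma \ref{weyl}, $u$ generates $K$ and $u^3$ is a scalar. So $A=\partial K$ is spanned by $u,u^2$, with eigenvalues $\pm\mu$. Hence $V\cong K$, and $\partial^2$ is a scalar $\kappa$ on $A$. Scaling $x$ we get $\kappa\in\Sigma$.

Let $\tau\in K_\kappa$ be the class of $T$, and let the bar be the involution $\tau\mapsto-\tau$. Then $A\otimes K_\kappa$ has a basis $u,\bar u$ with $\partial u=\tau u$, and $u^2=\zeta\bar u$ for some $\zeta\in K_\kappa^*$. Conversely every $\zeta$ defines a pair $(K,\partial)$, namely the fixed ring of the involution on $K_\kappa[u]/(u^3-\zeta^2\bar\zeta)$ with $\bar u=u^2/\zeta$. Modulo $A$ we have $D=\partial+b$ with $b\in F$. We define
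$$L(\kappa,\zeta,b)=\bigl(F(\partial+b)\oplus A\bigr)\ltimes K.$$
As in Lemma \ref{weyl}, the module is determined by $(K,\partial)$ and the scalar $D^3-\kappa D=b^3-\kappa b$. The remaining choices are the sign of $D$, the replacement of $u$ by $wu$, and the addition of $v=wu+\bar w\bar u$ to $D$. The last adds $v^3=\Tr(w^3\zeta^2\bar\zeta)$ to $D^3-\kappa D$. These are the three substitutions in (W6).
\end{pf}

Over $\F_q$ every element is a $p$-th power, so we can take $(a,c)=(1,0)$ in (W1)--(W4) and $(a,b,k)=(1,0,0)$ in (W5). In (W6) the map $w\mapsto w^2/\bar w$ is injective, as its kernel has exponent $3$. So we can take $\zeta=1$, and then $b=0$.

In the next two sections $R$ is assumed to be nilpotent.

\section{The $5$-dimensional case}\label{sec3}

If $R$ is Abelian, then by Lemma \ref{ext} we have to find the full representations $\rho:Q\to\gl(R)$ up to conjugacy and $\Aut(Q)$.

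\paragraph{$r\le2$.} For $r=1$, $\rho$ is a non-zero linear form on $Q/Q'$, and Lemma \ref{flag} gives the orbits. For $r=2$ we have $Q=\fa_3$ or $\fh$, and $\Aut(Q)$ induces $\GL(Q/Q')$. So $L$ is determined by $Q$ and the conjugacy class of $\rho(Q)$, and Lemma \ref{comm} applies. We write $\pi_m=|\cP_m|$.
\begin{fam}
\item[(5.1)] $N_1,\dots,N_9$. \cnt{9}
\item[(5.2)] $R=\fa_1$, $Q\in\{\fa_4,\fh\oplus\fa_1,\fn\}$, and $\rho=e_i^\vee$, where $e_i$ is the first element of a block. (An Abelian algebra has one block.) \cnt{5}
\item[(5.3)] $R=\fa_2$, $Q\in\{\fa_3,\fh\}$, and $\rho(Q)$ is $FX$ with $X\in\cP_2$, or a quadratic algebra. \cnt{2\pi_2+6}
\item[(5.4)] ($p=2$) $\mathfrak{sl}_2\ltimes F^2$. \cnt{\chi_2}
\end{fam}

\paragraph{$R=\fa_3$.} Here $Q=\fa_2$, and we need the commutative subspace $U=\rho(Q)$ up to conjugacy. Let $\dim U=2$. If $1\in U$, then $U=\langle1,X\rangle$, where $X$ is cyclic or has rank $1$. If $1\notin U$, then $K=F\oplus U$ is a cubic algebra or $\Omega^t$ by Lemma \ref{comm}. So $U=\ker\lambda$ for a unique $\lambda\in K^\vee$ with $\lambda(1)=1$. By Nakayama's lemma $R$ is full if and only if $UK=K$, that is, if and only if $\lambda$ is not multiplicative. It remains to take $\lambda$ up to $\Aut(K)$. For the three cubic algebras with nilpotent elements this group consists of the maps $t\mapsto\alpha t$, the maps $t\mapsto\alpha t+\gamma t^2$, and $\GL_2(F)$. We get the following subspaces $U$.
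\begin{fam}
\item[(5.5)] $FX$ with $X\in\cP_3$. \cnt{\pi_3}
\item[(5.6)] $\langle1,X\rangle$ with $X=E_{11}$, $E_{21}$ or $C(f)$, where $f$ is a cubic polynomial up to $T\mapsto\alpha T+\gamma$. \cnt{q+2+g_2+g_3+\chi_3}
\item[(5.7)] $\ker\lambda\subset K$, where $K$ is a product of fields, $\lambda(1)=1$, and $\lambda$ is not multiplicative, up to the finite group $\Aut(K)$. \cnt{q^2+q-1-\chi_3}
\item[(5.8)] $\ker\lambda\subset K$, where $\lambda(1)=1$ and one of the following holds:\\
$K=F\times F[t]/(t^2)$, $\lambda(0,1)=a$, $\lambda(0,t)=\ep\in\{0,1\}$, with $a\ne0,1$ if $\ep=0$;\\
$K=F[t]/(t^3)$, and $(\lambda(t),\lambda(t^2))$ is $(1,0)$ or $(0,a)$ with $a\in\Sigma$;\\
$K=\Omega$ or $\Omega^t$, $\lambda(s)=1$, $\lambda(t)=0$. \cnt{2q+1+g_2}
\end{fam}

\paragraph{$R=\fh$.} Now $Q=\langle x,y\rangle$ and $[x,y]=ke_3$. If $\Tr\rho\ne0$, we may take $k=0$. If $\rho$ has a kernel, Lemma \ref{ext}(c) applies. Otherwise $\rho(Q)$ is a quadratic algebra, and its trace vanishes only if $p=2$ and it is some $K_a$. In that case let $\rho(x)=1$ and $\rho(y)=C_a$, and use Lemma \ref{heis}. There are no coboundaries, and $\theta_v(x,y)$ runs through $\cN_a\cup\{0\}$. An element $g$ normalising $K_a$ is the product of a unit $w$ and an automorphism $\sigma$. The accompanying automorphism of $Q$ is $\sigma$, so $k$ is multiplied by $\det g/\det\sigma=\det w\in\cN_a$.
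\begin{fam}
\item[(5.9)] $k=0$, and $\rho(Q)$ is as in (5.3). \cnt{\pi_2+3}
\item[(5.10)] $k=1$, $\rho(y)=0$, and $\rho(x)\in\cP_2$ has trace $0$. \cnt{2}
\item[(5.11)] ($p=2$) $\rho(x)=1$, $\rho(y)=C_a$, with one $a$ for each isomorphism type of $K_a$. Here $k\notin\cN_a\cup\{0\}$, up to $k\mapsto nk+n'$ with $n\in\cN_a$, $n'\in\cN_a\cup\{0\}$. \cnt{0}
\end{fam}

\paragraph{$r=4$.} Here $L=FD\ltimes R$, with $D$ invertible on $R/R'$. For $R=\fn$ we use Lemma \ref{fil}. For $R=\fh\oplus\fa_1$ we use Lemma \ref{hw} and scale $D$ so that $B=1$. Then $u\ne0$ requires that $X$ has the eigenvalue $1$, and $c\ne0$ requires $\Tr X=1$. These exclude each other, as $X$ is invertible. In both cases the non-zero classes form one orbit. In (5.13)--(5.15), $X\in\GL_2(F)$ is taken up to similarity.
\begin{fam}
\item[(5.12)] $R=\fa_4$, $D\in\cP_4$. \cnt{\pi_4}
\item[(5.13)] $R=\fh\oplus\fa_1$, $D=\diag(X,\Tr X,1)$. \cnt{q^2-1}
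\item[(5.14)] The same plus the map $v\mapsto u(v)e_4$ on $V$. Here $X$ has the eigenvalue $1$, and $u$ is one fixed linear form that is non-zero on $\ker(X-1)$. \cnt{q}
\item[(5.15)] $R=\fh\oplus\fa_1$, $D=\diag(X,1,1)+E_{34}$, with $\Tr X=1$. \cnt{q+g_2-2}
\item[(5.16)] $R=\fn$, and $D=D_{b,\ep,d}$ is as in Lemma \ref{fil}, with $b\ne0$. \cnt{q}
\end{fam}
Together with Proposition \ref{wild} this proves Theorem \ref{main}(a).

\medskip
We turn to the numbers over $\F_q$. For $m=1,\dots,5$ the group $\GL_m(\F_q)$ has $q-1$, $q^2-1$, $q^3-q$, $q^4-q$ and $q^5-q^2-q+1$ conjugacy classes (\cite{mac}). A scalar of order $d$ fixes the classes whose invariant factors are polynomials in $T^d$. So Burnside's lemma gives
$$\pi_2=q+g_2,\qquad\pi_3=q^2+q+g_3-1,\qquad\pi_4=q^3+q^2+g_2q+g_4-1,$$
and $\pi_5=q^4+q^3+q^2+g_5-2$.

In (5.6), if $p\ne3$ we have $f=T^3+aT+b$ up to $(\alpha^2a,\alpha^3b)$, which gives $q+g_2+g_3$ classes. If $p=3$ there are $q+4$. They are $T^3+T^2+b$, $T^3$, $T^3-aT$ with $a$ a non-square, and two of the form $T^3-T+b$.

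In (5.7) write $\lambda(v)=\Tr(wv)$ with $w\in K$. The characteristic polynomial of $w$ is any of the $q^2$ monic cubics whose roots have sum $1$. It comes from one, two or three pairs $(K,w)$, according as its roots are simple, one is double, or one is triple. There are $q$ such cubics with a repeated root, and $1-\chi_3$ with a triple root. The two pairs belonging to $T^2(T-1)$ give the multiplicative $\lambda$. This leaves $q^2+q-1-\chi_3$ pairs.

Proposition \ref{wild} contributes $(q+3)\chi_2+\chi_3$. The total is
$$q^3+4q^2+(11+g_2)q+22+6g_2+2g_3+g_4+(q+4)\chi_2+\chi_3.$$
Since $\chi_2=2-g_2$, this is the formula for $s_5(q)$.

\begin{rem}
In dimension $4$ the same argument gives $3$, $2$, $\pi_2+3$ and $\pi_3+\pi_2$ algebras for $r=0,1,2,3$, and (W1) if $p=2$. The sum $q^2+3q+7+2g_2+g_3+\chi_2$ agrees with the number in \cite{dg}.
\end{rem}

\section{The $6$-dimensional case}\label{sec4}

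In this section $p\ne2$, so the counts are for odd $q$.

\paragraph{$r\le2$.} The nilpotent algebras are known, and $r=1$ is read off from Lemma \ref{flag}. For $r=2$ the image of $\rho$ is commutative by Lemma \ref{comm}. So $\rho$ is a linear map from $Q/Q'$ onto a line or a quadratic algebra, and Lemma \ref{flag} again gives the orbits.
\begin{fam}
\item[(6.1)] The $26+4|\Sigma|$ nilpotent algebras listed in \cite{dg6}. \cnt{34}
\item[(6.2)] $R=\fa_1$, $Q=N_j$, and $\rho=ae_i^\vee$, where $e_i$ is the first element of a block. Here $a\in\Sigma$ for the last blocks of $N_5$ and $N_6$, and $a=1$ otherwise. \cnt{19}
\item[(6.3)] $R=\fa_2$, $\rho=\lambda X$, with $(Q,\lambda)$ one of the five pairs in (5.2) and $X\in\cP_2$. \cnt{5q+10}
\item[(6.4)] $\rho(Q)$ is a quadratic algebra, and $Q=\fa_4$, or $Q=\fh\oplus\fa_1$ and $\rho(e_4)=0$. \cnt{6}
\item[(6.5)] $\rho(Q)$ is a quadratic algebra $K$, and $\ell\subset K$ is a line, up to $\Aut(K)$. Either $Q=\fh\oplus\fa_1$ and $\ell=F\rho(e_4)$, or $Q=\fn$ and $\ell=F\rho(e_2)$. \cnt{2q+12}
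\end{fam}

\paragraph{$R=\fa_3$.} Here $Q=\fa_3$ or $\fh$, and $L$ is determined by $Q$ and the conjugacy class of $\rho(Q)$. Commutative images are known from Section \ref{sec3} and Lemma \ref{comm}. So let $Q=\fh$ act faithfully.

If $\rho(e_3)$ is nilpotent, then over $\bar F$ the composition factors have dimension $1$. On a weight space of dimension at most $2$ the image is commutative, so there is a single weight $\lambda\ne0$. It is defined over $F$, as it is the character of the line $\rho(e_3)R$. The image of $\rho-\lambda$ is the algebra of all strictly triangular matrices. Its normaliser scales $\lambda(E_{21})$ and $\lambda(E_{32})$ independently.

If $\rho(e_3)$ is not nilpotent, the trace argument of Lemma \ref{weyl} shows that $p=3$ and that $R$ is absolutely irreducible. Then $\rho(Q)=\langle1,X,Y\rangle$ with $[Y,X]=1$. As in that lemma, the scalars $a=X^3$ and $b=Y^3$ determine the pair, $R=F[T]/(T^3-a)$, $X=T$ and $Y=d/dT+f$. So $b=f^3+f''$. Other choices of $(X,Y)$ differ by affine maps of determinant $1$, and $(sX+tY+w)^3=s^3a+t^3b+w^3$.
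\begin{fam}
\item[(6.6)] $Q\in\{\fa_3,\fh\}$, and $\rho(Q)$ is as in (5.5)--(5.8). \cnt{4q^2+10q+10+4g_3}
\item[(6.7)] $Q=\fa_3$, and $\rho(Q)$ is a cubic algebra or $\Omega^t$. \cnt{7}
\item[(6.8)] $Q=\fh$, $\rho(Q)=\langle a+E_{21},b+E_{32},E_{31}\rangle$, with $(a,b)=(1,0),(0,1),(1,1)$. \cnt{3}
\item[(6.9)] ($p=3$) $Q=\fh$, $\rho(Q)=\langle1,X,Y\rangle$ as above, with $b=f_0^3+f_1^3a+f_2^3a^2-f_2$ for some $f_i\in F$. The pair $(a,b)$ is taken up to affine maps of determinant $1$ whose coefficients are cubes. \cnt{\chi_3}
\end{fam}

\paragraph{$R=\fh$.} Again $Q=\fa_3$ or $\fh$; we call its standard basis $x_1,x_2,x_3$. The image of $\rho$ is commutative. If $\Tr\rho\ne0$, then $\theta$ is a coboundary. Otherwise we may take $\rho=x_1^\vee C_a$ with $a\in\Sigma$, and $\theta\in H^2(Q,F)$. In Lemma \ref{heis}, $\rho$ is preserved when $x_1^\vee$ is multiplied by a sign $\ep$ and $gC_ag^{-1}=\ep C_a$. For such $g$ the determinant runs through $\ep\cN_a$.

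Let $\Delta_{ij}=x_i^\vee\wedge x_j^\vee$. For $Q=\fa_3$ the only invariant of $\theta\ne0$ is whether its radical lies in $\ker\rho$. For $Q=\fh$, $H^2$ has the basis $\Delta_{13},\Delta_{23}$, and modulo $Q'$ the allowed automorphisms are $x_1\mapsto\ep x_1+\gamma x_2$, $x_2\mapsto\alpha x_2$. If the coefficient $k$ of $\Delta_{23}$ is zero, the other coefficient can be scaled freely. If $k\ne0$, the other can be removed, and $k$ is multiplied by $\det g/(\ep\alpha^2)\in\cN_a$.
\begin{fam}
\item[(6.10)] $\theta=0$, $Q\in\{\fa_3,\fh\}$, and $\rho(Q)$ is as in (5.3). \cnt{2q+10}
\item[(6.11)] $\rho=x_1^\vee C_a$ with $a\in\Sigma$. Either $Q=\fa_3$ and $\theta=\Delta_{12}$ or $\Delta_{23}$, or $Q=\fh$ and $\theta=\Delta_{13}$ or $k\Delta_{23}$ with $k\in F^*/\cN_a$. \cnt{8}
\end{fam}

\paragraph{$R=\fa_4$.} Now $Q=\fa_2$, and $R$ is a module over the ring of polynomial functions on the plane $Q^\vee$. It is a direct sum of components supported at closed points other than the origin. A component of length $1$ is the residue field. One of length $2$ is the sum of two copies of the residue field, or is cyclic and given by a tangent direction at the point. A longer component is supported at a rational point.

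For a component $M$ at a rational point we choose a basis $x,y$ of $Q$ acting as $1+X$ and $Y$, with $X,Y$ nilpotent. The remaining freedom is the group $\Gamma$ of maps $(x,y)\mapsto(x+\gamma y,\alpha y)$. Let $\fm=(X,Y)$, and let $J$ be the nilpotent Jordan block of size $\dim M$.

\begin{lem}\label{local}
Up to conjugacy and $\Gamma$, the pairs $(X,Y)$ of size at most $4$ without a summand of dimension $1$ are as follows.
\begin{enumerate}
\item[(a)] Size $2$: $(J,0)$, $(0,J)$.
\item[(b)] Size $3$: $(J,0)$, $(J,J^2)$, $(0,J)$, $(aJ^2,J)$ with $a\in\Sigma$, and $(E_{21},E_{31})$ and its transpose.
\item[(c)] Size $4$, uniserial: $(J,0)$, $(J,J^2)$, $(J,J^3)$, and $(aJ^2+bJ^3,J)$ up to $(\alpha^2a,\alpha^3b)$.
\item[(d)] Size $4$, $\fm^2M=0$, with $X,Y$ written as maps between the planes $M/\fm M$ and $\fm M$: $(1,0)$, $(1,E_{21})$, $(1,E_{11})$, $(0,1)$, and $(C_a,1)$ with $a\in\Sigma\cup\{0\}$.
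\item[(e)] The algebras with basis $1,X,Y,w$, where $\fm w=0$ and $(X^2,XY,Y^2)$ is $(0,w,0)$, $(w,0,0)$ or $(aw,0,w)$ with $a\in\Sigma\cup\{0\}$; and the transposes of those with $(w,0,0)$ and $(0,0,w)$.
\end{enumerate}
\end{lem}

\begin{pf}
The hypothesis says that the socle lies in $\fm M$. Consider the dimensions of the layers $\fm^iM/\fm^{i+1}M$.

Suppose that they are all $1$. If $Y$ generates $\fm$, then $X$ is a polynomial in $Y$, whose linear term is removed by a unique $\gamma$. Otherwise $X=J$ and $Y=c_2X^2+c_3X^3$. Then $\gamma$ changes $c_3$ by $-2\gamma c_2^2$, and $\alpha$ scales $Y$. The layers $(1,2)$ and $(2,1)$ give $(E_{21},E_{31})$ and its transpose. In size $4$ only $(2,2)$, $(1,2,1)$ and $(2,1,1)$ remain.

For $(2,2)$ the two maps have no common kernel and no common image line, so some combination of them is invertible. If $Y$ is invertible we take $Y=1$, and $X$ is determined up to similarity and affine changes. Otherwise we take $X=1$ and $Y$ singular. These last three cases are distinguished by the rank of $Y$ and by whether $\det(sX+tY)$ has a double root.

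For $(1,2,1)$, $M$ is given by a non-zero symmetric bilinear form on $\langle X,Y\rangle$, up to a scalar, and (e) lists the $\Gamma$-orbits. For $(2,1,1)$, $\fm M$ is uniserial, so the socle is simple. The transpose is then cyclic with a socle of dimension $2$, so it has layers $(1,2,1)$ and a degenerate form.
\end{pf}

\begin{fam}
\item[(6.12)] All components have length at most $2$. Then $R$ is given by a set of non-zero closed points of the plane, each marked as simple, as double, or as double with a tangent direction, of total degree $4$, up to $\GL_2(F)$.\\ \cnt{q^4+3q^3+8q^2+(3+g_3)q+3g_4-4+(q-1)\chi_3}
\item[(6.13)] One component of length $4$: the zero pair, or a pair from Lemma \ref{local} completed by zeros. \cnt{q+29+g_3}
\item[(6.14)] A component of length $3$ (the zero pair, or a pair from (a) or (b) completed by zeros), and a line on which $x,y$ act as $(\xi,\eta)\ne(0,0),(1,0)$. This is taken up to $(\xi+\gamma\eta,\alpha\eta)$, for $(\alpha,\gamma)$ in the stabiliser of the first component. The stabiliser is given by $\gamma=0$ for the two pairs with $X=0\ne Y$, by $\alpha=1$ for $(J,J^2)$, and by $\gamma=0$, $\alpha=\pm1$ for $(aJ^2,J)$. For the other five pairs it is $\Gamma$. \cnt{q^2+12q-16}
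\end{fam}

\paragraph{$R=\fh\oplus\fa_1$.} If $\psi$ is not injective, Lemma \ref{ext}(c) applies. Let $\psi$ be injective. In Lemma \ref{hw}, let $\rho$ be the representation on $V$, let $b\ne0$ be the character of $W$, and put $\tau=\Tr\rho$. The class $c$ can be non-zero only if $b=\tau$, and then it is a linear form on $Q$, up to a scalar. The class $u$ can be non-zero only if $b$ is a weight of $V$. These exclude each other, as $V$ is full.

If $u=0$ it remains to normalise $b$ or $c$. Let $u\ne0$. If $V$ has distinct weights $b,b'$, with weight vectors $e_1,e_2$, then $u$ is a linear form on $Q$, up to a scalar, and it describes the map $e_1\mapsto e_4$. If $V$ has the single weight $b$, then $M=R/Fe_3$ is a faithful module of dimension $3$ as in Lemma \ref{local}. In it $W$ is a submodule that is not a summand, so it is a line in the socle contained in $\fm M$.

If $\tau\ne0$, then $\psi$ determines $L$. If $\tau=0$ there is a further product $[x,y]=ke_3$. This happens in the two places indicated in (6.17) and (6.19). There $W=[L,Z(R)]$, and we can apply Lemma \ref{heis} to $L/W$. So $k=0$ is an invariant condition. In (6.19), $k$ is scaled by scaling $e_2$. In (6.17), $x$ is uniquely determined in $Q$ and $y$ is determined up to a sign $\ep$, so $k$ is multiplied by $\ep\det g\in\cN_a$.
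\begin{fam}
\item[(6.15)] $L_0\oplus\fa_1$ with $L_0$ in (5.13)--(5.15), and $L_0^+$ if moreover $\Tr X=0$. \cnt{q^2+3q-1}
\item[(6.16)] $u=c=0$, $\rho$ identifies $Q$ with a quadratic algebra $K$, and $0\ne b\in K^\vee$, up to $\Aut(K)$. \cnt{q^2+3q-3}
\item[(6.17)] $u=c=0$, $\rho(x)=0$, $b(x)=1$, $\rho(y)\in\cP_2$, $b(y)=0$. If $\rho(y)=C_a$ with $a\in\Sigma$, there are also the algebras with $[x,y]=ke_3$, $k\in F^*/\cN_a$. \cnt{q+4}
\item[(6.18)] $b=\tau$, $c\ne0$. Either $\rho$ identifies $Q$ with a quadratic algebra $K$, and $\ker c$ is any line, up to $\Aut(K)$. Or $\rho(y)=0$, $c(x)=0$, $c(y)=1$, and $\rho(x)$ is invertible of trace $1$, up to similarity. \cnt{2q+6}
\item[(6.19)] $u\ne0$, $b'\ne b$. Either $b,b'$ is the basis dual to $x,y$, and $Fu$ is any line. Or $b,u$ is this basis, and $b'=\mu b$ with $\mu\ne0,1$. For $\mu=-1$ there is also the algebra with $[x,y]=e_3$. \cnt{2q}
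\item[(6.20)] $M$ is a component of length $3$ as in (6.14), with $Y\ne0$. For $(E_{21},E_{31})$ we have $W=XM$ or $W=YM$. In the other cases $W$ is unique. \cnt{8}
\end{fam}

\paragraph{$R=\fn$.} $\Out(\fn)$ is spanned by the triangular matrices on $e_1,e_2$ and the map $G:e_2\mapsto e_4$. The $G$-component of $\psi$ is a $1$-cocycle with values in a module whose character is twice that of $e_1$. This module is full, so the component is removed by Lemma \ref{central}. If $\psi$ is injective, its image is therefore the diagonal algebra or $\langle1,E_{21}\rangle$. Then $Z(R)$ is full, except in the second case with $p=3$. In that case $[x,y]$ is a multiple of $e_4$, where $\psi(y)=E_{21}$. The nilradical is $Fy+R\cong N_7$, and $x$ acts on it as in Lemma \ref{fil} with $b=0$.
\begin{fam}
\item[(6.21)] $L_0\oplus\fa_1$ with $L_0$ in (5.16), and $L_0^+$ if moreover $b=-2$. \cnt{q+1+\chi_3}
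\item[(6.22)] The algebra in which $\psi(Q)$ is the diagonal algebra, and the algebras $FD_{0,0,d}\ltimes N_7$ with $d$ as in Lemma \ref{fil}. \cnt{2}
\end{fam}

\paragraph{$r=5$.} Now $L=FD\ltimes R$, where $D$ induces an invertible map $\bar D$ on $R/R'$. We go through the nine algebras $R$.
\begin{fam}
\item[(6.23)] $R=N_1$, $D\in\cP_5$. \cnt{\pi_5}
\end{fam}

For $N_2$ we use Lemma \ref{hw}, with $X,B\in\GL_2(F)$ up to similarity. If $c\ne0$ we scale $D$ so that $\Tr X=1$. Then $1$ is an eigenvalue of $B$ but not of $X$. If also $u\ne0$, then $B=\diag(1,\mu)$ with $\mu$ an eigenvalue of $X$, and $c$ and $u$ are normalised independently on the two eigenspaces of $B$.

Let $c=0$ and $u\ne0$. If $X=C(f)$ and $B=C(g)$, then $u\in F[T]/(f,g)$. The centralisers act through all units of this ring, so the annihilator of $u$ is a complete invariant. Otherwise we scale $D$ so that $X$ or $B$ is $1$. Then $u$ is a linear map $\ker(X-1)\to\mathrm{coker}(B-1)$, determined by its rank.
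\begin{fam}
\item[(6.24)] $R=N_2$, $u=c=0$, with $(X,B)$ up to a common scalar. \cnt{q^3+q^2-2}
\item[(6.25)] $c\ne0$, $\Tr X=1$. Either $u=0$ and $B$ has the eigenvalue $1$, or $u\ne0$ and $B=\diag(1,\mu)$ for an eigenvalue $\mu\in F$ of $X$. \cnt{q^2+q-1}
\item[(6.26)] $c=0$, $X=C(f)$, $B=C(g)$, and the annihilator of $u$ is a non-constant common divisor $h$ of $f$ and $g$, with $(f,g,h)$ up to $T\mapsto\alpha T$. \cnt{q^2-q+2}
\item[(6.27)] $c=0$, one of $X,B$ is $1$, the other has the eigenvalue $1$, and $u$ has rank $1$; or $X=B=1$ and $u$ has rank $2$. \cnt{2q}
\end{fam}

For $N_4$ we have $\Out(R)=F\oplus\mathfrak{sp}_4$, so $D=t+Y$. We need $Y\in\mathfrak{sp}(V,\omega)$ up to $\mathrm{GSp}_4(F)$, which we find by the classical reduction to Hermitian forms (cf.\ \cite{wall}). The characteristic polynomial of $Y$ is $h(T^2)$ with $h$ quadratic.

If $Y$ is cyclic, then $V=A=F[T]/(h(T^2))$. Let the bar be the involution $T\mapsto-T$, with fixed ring $A^+$. The invariant symplectic forms are given by the coefficient of $T^3$ in $kv\bar w$, for units $k$ of $A^+$. So the classes are
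\begin{enumerate}
\item[(i)] the pairs $(h,k)$, with $k$ modulo $F^*$ and the norms $w\bar w$, $w\in A^*$.
\end{enumerate}
If $Y$ is not cyclic, some eigenvalue has two independent eigenvectors over $\bar F$. Eigenvalues occur in pairs $\pm\mu$, and $\mathfrak{sp}_4$ has no nilpotent element of type $(3,1)$. This leaves two cases:
\begin{enumerate}
\item[(ii)] $Y=0$, or $Y=C_a\oplus0$ on two orthogonal planes, with $a\in F$;
\item[(iii)] $Y=C_a\oplus C_a$ on orthogonal planes with the forms $\det$ and $k\det$, where $a\in F$ and $k\in F^*/\cN_a$.
\end{enumerate}
Indeed, in (iii) $V$ is free over $K_a$, and $\omega$ is the coefficient of $T$ in a Hermitian form of rank $2$. This can be diagonalised and scaled to $\diag(1,k)$, and $k$ is its determinant.
\begin{fam}
\item[(6.28)] $R=N_4$, with $Y$ in (i)--(iii). Either $D=1+Y$ and $h(1)\ne0$, or $D=Y$ and $h(0)\ne0$, up to $T\mapsto\alpha T$. \cnt{q^2+3q+g_4}
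\end{fam}

For $N_3,N_5,N_8,N_9$ the kernel of $D\mapsto\bar D$ on $\Out(R)$ is the space $\fk$ of Lemma \ref{central}. (For $N_5$, use $[e_1,e_4]=0$ to see that $De_4\in Fe_5$ when $\bar D=0$.) So we first normalise $\bar D$ by Lemma \ref{flag}, and then reduce modulo $[D,\fk]$. In (6.29)--(6.31), the matrix $\bar D$ refers to the basis of $R/R'$ in the table, and $D$ is its evident lift together with the terms that are listed.

For $N_3$, $\fk$ is spanned by $e_2\mapsto e_4$ and $e_5\mapsto e_4$. If $\bar D$ has the diagonal $(1,b,c)$, then $\ad D$ is triangular on $\fk$, with eigenvalues $2$ and $b+2-c$. So only the coefficient $\ep$ of the second map can survive, and only if $c=b+2$. It is non-zero exactly when $D$ is not semisimple on $Z(R)$. We make it $1$ without changing $\bar D$ by scaling $e_5$, or by scaling $e_2$ if $\bar D$ involves $E_{31}$. For $N_5$, $\fk$ is spanned by $e_4\mapsto e_5$, on which $\ad D$ has the eigenvalue $b\ne0$.
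\begin{fam}
\item[(6.29)] $R=N_3$, $\bar D=\diag(1,b,c)+n$ with $bc\ne0$. Here $n$ is $0$, $E_{21}$ (if $b=1$), $E_{31}$ (if $c=1$), $E_{32}$ (if $b=c$), or $E_{21}+E_{32}$ (if $b=c=1$). Moreover $De_5=ce_5+\ep e_4$, where $\ep=0$, or $\ep=1$ and $c=b+2$. \cnt{q^2+2q-1-\chi_3}
\item[(6.30)] $R=N_5$, $\bar D=\diag(1,b,2)+n$ with $b\ne0$. Here $n$ is $0$, $E_{21}$ (if $b=1$), or $E_{32}$ (if $b=2$). \cnt{q+1}
\end{fam}

For $N_8$ put $V=\langle e_2,e_3\rangle$. After scaling, $\bar De_1=e_1+v$ and $\bar D|_V=X$, where $v$ matters only modulo $(X-1)V$. Identifying $R'$ with $V$ through $\ad e_1$, we have $\fk=\gl(V)/F$. On it $\ad D$ acts by $Y\mapsto Y+[X,Y]$. This is bijective unless $X$ is similar to $\diag(\mu,\mu+1)$. In that case the cokernel is spanned by $e_3\mapsto e_4$. Its coefficient is non-zero exactly when $D$ is not semisimple on $V+R'$, a property that inner derivations do not affect. It is made $1$ by scaling $e_3$.

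For $N_9$ put $V=\langle e_1,e_2\rangle$ and $X=\bar D$. Identifying $Z(R)$ with $V$ through $v\mapsto[v,e_3]$, we again have $\fk=\gl(V)/F$. Now $\ad D$ acts by $Y\mapsto\Tr(X)Y+[X,Y]$. Its eigenvalues are $\Tr X$ and twice those of $X$. So it is bijective unless we can take $X=C_a$ with $a\in\Sigma$, and then $Y=kC_a$ modulo its image. The group $\Aut(R)$ is generated by $\GL(V)$, the maps of Lemma \ref{central}, and the $\exp(\ad v)$, which act trivially on $\Out(R)$. An element $g$ sends $(X,Y)$ to $(gXg^{-1},\det(g)\,gYg^{-1})$. If $gC_ag^{-1}=\pm C_a$, then $k$ is multiplied by $\det g\in\pm\cN_a$.
\begin{fam}
\item[(6.31)] $R=N_8$, with $X\in\GL_2(F)$ up to similarity. Here $v=0$, or $X$ has the eigenvalue $1$ and $v$ is one fixed vector outside $(X-1)V$. If $X=\diag(\mu,\mu+1)$, each of these also occurs with $De_3=(\mu+1)e_3+e_4$. \cnt{q^2+2q-2}
\item[(6.32)] $R=N_9$. Either $X\in\cP_2$ and $Y=0$, or $X=C_a$ and $Y=kC_a$, with $a\in\Sigma$ and $k\in F^*/\pm\cN_a$. \cnt{q+4}
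\item[(6.33)] $R=N_7$, and $D=D_{b,\ep,d}$ is as in Lemma \ref{fil}, with $b\ne0$. \cnt{q}
\end{fam}

Finally let $R=N_6$. After scaling, $D$ is triangular with diagonal $(1,2,3,4,5)$. Any two vectors $e_1+\cdots$ and $e_2+\cdots$, where the dots are later basis elements, are the images of $e_1,e_2$ under an automorphism. If $p\ne3$ the eigenvalues are distinct, so $D$ can be made diagonal.

Let $p=3$, and let $G$ be the outer derivation $e_2\mapsto e_5$. Using generalised eigenvectors and subtracting a multiple of $\ad e_3$, we get $D=\diag(1,2,3,4,5)+dG$. Then $D^3-D=-dG$. If $w=\gamma e_1+\cdots$, then modulo inner derivations $(\ad w)^3=\gamma^3G$. So by Jacobson's formula, adding $\ad w$ to $D$ changes $d$ to $d-\gamma^3$. An automorphism with $e_1\mapsto\alpha e_1+\cdots$ multiplies $G$ by $\alpha^3$.
\begin{fam}
\item[(6.34)] $R=N_6$, $D=\diag(1,2,3,4,5)+dE_{52}$. If $p\ne3$ then $d=0$. If $p=3$ then $d\in F$, up to $d\mapsto\alpha^3d+\gamma^3$. \cnt{1}
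\end{fam}
Together with Proposition \ref{wild} this proves Theorem \ref{main}(b).

\medskip
It remains to justify the numbers over $\F_q$. Here $\cN_a=F^*$ for $a\ne0$, and there are three quadratic algebras. There are $q+6$ pairs $(K,\ell)$ in (6.5) and (6.18): three with $\ell=F$, and $q+3$ coming from non-scalar matrices up to similarity and scalars. In (6.16) the two separable algebras give $(q^2+q-2)/2$ each, and $K_0$ gives $2q-1$. In (6.14) the stabilisers, in the order listed, have $2q-2$, $2q-3$, $q-2+q(q-1)/2$ and $q-1$ orbits. In (6.24) Burnside's lemma gives $((q^2-1)^2+(q-1)^2)/(q-1)$.

For (6.28), in (i) every $k$ is a norm times a scalar. So there are $q^2$ classes $Y$ of type (i), $q+1$ of type (ii) and $q+1$ of type (iii). Of these $q+2$ have $h(1)=0$. The invertible ones fall into $2(q-1)+g_4+2$ orbits under scalars.

In (6.12) we count Galois-stable sets of geometric points, in three cases.

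{\em Four simple points.} A variety with $s^j-1$ points over $\F_{q^j}$ for all $j$ has $a_2(s)=(s-1)^2$ rational subsets of size $2$, and $a_4(s)=(s-1)^2(s^2+1)$ of size $4$. These are the coefficients of $Z(t)/Z(t^2)$, where $Z$ is the zeta function. In the same way the complement of a line in the plane has $q(q-1)(q^2-1)$ rational subsets of size $2$.

By Burnside's lemma, the sets inside a line through the origin form $(a_4(q)+a_2(q))/(q-1)+g_4-2$ orbits. An element $g$ that fixes a spanning set permutes it faithfully, so has order at most $4$. Dividing the number of spanning sets fixed by $g$ by the order of its centraliser gives the following contributions.
$$\begin{array}{l|l}
g=1 & \bigl(a_4(q^2)-(q+1)a_4(q)\bigr)/|\GL_2(\F_q)|=q^4+q^3-q+1\\
g=-1 & \bigl(a_2(q^2)-(q+1)a_2(q)\bigr)/|\GL_2(\F_q)|=1\\
g=\diag(1,-1),\text{ two $2$-cycles} & q(q+1)-1\\
g=\diag(1,-1),\text{ one $2$-cycle} & q(q-1)\\
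\text{order }3 & (g_3-1)q+(q-1)\chi_3\\
\text{order }4 & 2g_4-3
\end{array}$$
An element of order $3$ must fix a non-zero vector; it then has $q(q-1)$ rational $3$-cycles and $q-1$ rational non-zero fixed vectors. There are $2g_4-3$ classes of non-scalar elements of order $4$. Each contributes $1$, because its cyclic vectors form a principal homogeneous space under its centraliser, which is a torus. The sum, with the collinear sets, is
$$q^4+2q^3+q^2+g_3q+3g_4-6+(q-1)\chi_3.$$

{\em One double point.} Put it at $(1,0)$. Its stabiliser is $\Gamma$ if it has no direction or points along the axis $\eta=0$. Otherwise it is the subgroup $\gamma=0$. We separate the cases where two, one or none of the simple points lie on the axis. For $\Gamma$ they give $q^2-3q+3$, $q-2$ and $q^2+q-1$ orbits. For the subgroup they give $q^2-3q+3$, $q(q-2)$ and $q^3$. (Off the axis the action on points is free, and each involution fixes $q(q-1)$ pairs.) Counting $\Gamma$ twice we get $q^3+6q^2-7q+3$.

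{\em Two double points.} Suppose that they are independent. A point has $q+2$ possible marks over $\F_q$ and $q^2+2$ over $\F_{q^2}$. Up to interchanging the points, this gives
$$\tfrac12(q+2)(q+3)+\tfrac12(q^2+q+4)=q^2+3q+5$$
orbits. If they are dependent, there are $q$ pairs up to scaling, and each point has no direction, a parallel one or a transversal one. Equal types give $q$, $q$ and $2q$ orbits, as two transversal directions may be equal or not. Different types give $3(q-2)$. The sum is $q^2+10q-1$.

These three numbers add up to the one stated in (6.12). Collecting the families, we find
$$\begin{array}{l|l}
r\le2 & 7q+81\\
r=3 & 4q^2+12q+38+4g_3+\chi_3\\
r=4 & q^4+3q^3+11q^2+28q+26+(q+1)g_3+3g_4+q\chi_3\\
r=5 & q^4+2q^3+7q^2+12q+g_4+g_5-\chi_3\\
R\text{ not nilpotent} & (q+4)\chi_3.
\end{array}$$
Their sum is the formula for $s_6(q)$, and the proof of Theorem \ref{main} is complete.

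\begin{rem}
The proof also locates a given algebra in the lists. One computes $R$, $Q$ and $\psi$, and follows the corresponding case.
\end{rem}

\begin{rem}
In dimension $6$ and characteristic $2$ the reduction of Lemma \ref{ext} is still valid. However, Proposition \ref{wild} would have to be extended to dimension $p+4$, and the many steps of this section that divide by $2$ would have to be replaced. We leave this case open.
\end{rem}

\end{document}
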